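# The Complexity of Pessimistic Commitment Against Several Followers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leader commits to a mixed strategy in a normal-form game, and the followers play the Nash equilibrium that is worst for her. Coniglio, Gatti and Marchesi proved that her optimal payoff is inapproximable with three followers restricted to pure strategies. They left the case of two followers open, and conjectured that the problem with mixed followers is $\Sigma_2^p$-complete.

For two pure followers we prove that distinguishing value 0 from value 1 is NP-hard, and we determine the optimal running time under the Exponential Time Hypothesis. For three or more mixed followers the problem is $\exists\forall\mathbb R$-complete. For two mixed followers it is complete for the fragment of $\exists\forall\mathbb R$ that is linear in the universal variables. With two mixed followers and any fixed number $\ell\ge2$ of leader actions, it is $\Sigma_2^p$-complete. All hardness results hold with the gap 0 versus 1.

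## 1. Introduction

A game has a leader with $\ell$ actions and $k$ followers. It is given in normal form, with rational payoffs and encoding length $L$. A commitment is a point $x$ of the probability simplex $\Delta_\ell\subseteq\mathbb R^\ell$, and it induces a game among the followers.

Let $f(x)$ be the leader's minimum payoff over the mixed Nash equilibria of that game. Let $f^{\rm pure}(x)$ be the minimum over its pure equilibria, or $-\infty$ if there are none. Put
$$\mathrm{val}=\sup_x f(x),\qquad \mathrm{val}^{\rm pure}=\sup_x f^{\rm pure}(x).$$

### Previous results

With one follower the value is computable in polynomial time [19].

For pure followers, Coniglio, Gatti and Marchesi [6] proved NP-hardness for $k=2$. For $k\ge3$ they proved inapproximability within polynomial factors. Their journal version also excludes every constant additive loss below 1, again for $k\ge3$. De Nittis, Marchesi and Gatti [9] obtained inapproximability in polymatrix games. With $m$ actions per player, the exact algorithm of [6] enumerates $2^{m^k}$ configurations and solves mixed-integer programs for each.

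For mixed followers, the best lower bounds we know of are NP-hardness and inapproximability within polynomial factors, due to Basilico, Coniglio and Gatti [1].

The conclusion of [6] asks for the approximability of the pure problem with two followers. It also conjectures that the mixed problem is $\Sigma_2^p$-complete.

### New results

Call a value *gap-hard* for a class if every language in the class has a polynomial-time reduction to games with the following properties:

- the leader's payoffs lie in $\{0,1\}$;
- yes-instances have value 1, and the value is attained;
- no-instances have value 0.

Approximating the value within any finite factor is then hard for the class. A game is *common-payoff* if all followers have the same payoff function.

**Theorem 1 (pure followers).**

**(a)** With two followers, $\mathrm{val}^{\rm pure}$ is gap-hard for NP. This holds for common-payoff games, and also for polymatrix games.

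**(b)** $\mathrm{val}^{\rm pure}$ can be computed in time $L^{O(\ell)}$. For fixed $k$ and at most $m$ actions per player, it can be computed in time $2^{O(m\log m)}\mathrm{poly}(L)$.

**(c)** Under the Exponential Time Hypothesis (ETH), both bounds are tight, even for distinguishing value 0 from value 1 with two followers. No algorithm does this in time $2^{o(m\log m)}\mathrm{poly}(L)$, or in time $h(\ell)L^{o(\ell)}$ for any function $h$.

The class $\exists\forall\mathbb R$ consists of the languages that reduce in polynomial time to deciding sentences
$$\exists x\in\mathbb R^n\ \forall y\in\mathbb R^m\ \neg\psi(x,y), \tag{1}$$
where $\psi$ is a Boolean combination of polynomial inequalities [16]. Polynomials are written as sums of monomials, with coefficients in binary and exponents in unary.

A formula is *$y$-linear* if every monomial has total degree at most one in $y$. Restricting (1) to $y$-linear formulas defines a class that we denote by $\exists\forall_{\rm lin}\mathbb R$. We have
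$$\Sigma_2^p\cup\exists\mathbb R\ \subseteq\ \exists\forall_{\rm lin}\mathbb R\ \subseteq\ \exists\forall\mathbb R .$$
For $\Sigma_2^p$, read a positive number as "true". For the existential theory of the reals $\exists\mathbb R$, omit $y$.

**Theorem 2 (mixed followers).** Given a game and a rational $K$, deciding whether $\mathrm{val}>K$ is

**(a)** $\exists\forall\mathbb R$-complete for every fixed $k\ge3$;

**(b)** $\exists\forall_{\rm lin}\mathbb R$-complete for $k=2$;

**(c)** $\Sigma_2^p$-complete for $k=2$ and every fixed $\ell\ge2$.

In each case $\mathrm{val}$ is gap-hard for the class, even in common-payoff games.

Thus the conjectured $\Sigma_2^p$-hardness holds already with two followers and two leader actions. For unrestricted $\ell$, the conjectured membership in $\Sigma_2^p$ would imply $\exists\mathbb R\subseteq\Sigma_2^p$ when $k=2$. When $k\ge3$, it is equivalent to the collapse $\exists\forall\mathbb R=\Sigma_2^p$.

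Theorem 2 has two main ingredients. Section 3 turns a formula with non-strict inequalities on a compact domain into a game. Section 4 puts an arbitrary sentence (1) into that form while preserving $y$-linearity. The second step is needed because the set of commitments that admit a bad equilibrium is always compact.

We often specify payoffs as affine functions of $x$. The payoff at a pure leader action is then the value at the corresponding vertex of $\Delta_\ell$.

## 2. Pure followers: proof of Theorem 1

### Part (a)

Take a 3-CNF formula on variables $v_1,\dots,v_n$. The leader has actions $0,1,\dots,n$. Each follower has one action for each clause and one for each of the $2n$ literals. Define
$$\beta_{v_i}(x)=x_i-\frac2{3n},\qquad \beta_{\neg v_i}(x)=\frac1{3n}-x_i,\qquad \beta_c(x)=0\ \text{ for clauses }c.$$
These values lie in $[-1,1]$. Define a symmetric matrix $M$ by:

- $M(\lambda,\lambda')=2$ for all literals $\lambda,\lambda'$;
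- $M(c,c)=0$ for every clause $c$, and $M(c,\lambda)=0$ if $\lambda$ occurs in $c$;
- all other entries are $-2$.

At the profile $(a,b)$, both followers receive $M(a,b)+\beta_a(x)+\beta_b(x)$. The leader receives 1 if follower 1 plays a literal, and 0 otherwise. A profile maximizing the common payoff is a pure equilibrium, so one always exists.

Against an action $b$, a follower chooses $a$ to maximize the score $M(a,b)+\beta_a(x)$. Against a literal, all literals score at least 1 and all clauses at most 0. Against a clause $c$, the action $c$ scores 0, a literal $\lambda\in c$ scores $\beta_\lambda(x)$, and every other action scores at most $-1$.

Hence the pure equilibria in which the leader receives 0 are exactly the profiles $(c,c)$ with $\beta_\lambda(x)\le0$ for all $\lambda\in c$.

Suppose the formula has a satisfying assignment. Put $x_i=1/n$ for true variables and $x_i=0$ for false ones, with the remaining mass on action 0. Every clause has a literal with $\beta_\lambda(x)=1/(3n)>0$, so $f^{\rm pure}(x)=1$.

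Suppose the formula is unsatisfiable. Given $x$, declare $v_i$ true when $x_i\ge1/(2n)$. Some clause $c$ is false, and all its literals have $\beta_\lambda(x)\le-1/(6n)$. So $(c,c)$ is an equilibrium, indeed a strict one, and $f^{\rm pure}(x)=0$.

Using the scores themselves as payoffs gives a polymatrix game with the same equilibria. ∎

### Part (b)

For each followers' profile and each unilateral deviation, the gain from deviating is a linear function of $x$. Let $H$ be the number of these functions. Then $H\le L^2$ and $H\le km^{k+1}$. Their signs partition $\Delta_\ell$ into convex cells.

The maximum number $F(H,d)$ of sign vectors of $H$ affine functions on $\mathbb R^d$ satisfies the standard recurrence
$$F(H,d)\le F(H-1,d)+2F(H-1,d-1),\qquad F(0,d)=F(H,0)=1.$$
So there are at most $(2H+1)^{\ell-1}$ cells. Enumerate them by inserting the functions one at a time, testing each extension of a sign vector by linear programming.

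The set $S$ of pure equilibria is constant on a cell. If $S\ne\emptyset$, then $f^{\rm pure}$ on that cell is the minimum of the leader's linear payoff functions at the profiles in $S$. Its supremum is the maximum of this minimum over the closure of the cell, which is a linear program. The largest of these optima is $\mathrm{val}^{\rm pure}$. The running time is $(2H+1)^{\ell-1}\mathrm{poly}(L)$. ∎

### Part (c)

Under ETH, there is $c>0$ such that Subset Sum with $n$ positive integers of $O(n)$ bits cannot be solved in time $O(2^{cn})$. This follows from the sparsification lemma [13] and the textbook reduction from 3-SAT. We use the familiar device of splitting the items into groups, as in lower bounds for $k$-SUM [15].

Let $T$ be the target and $W$ the sum of all items. Split the items into $g$ groups of size at most $\lceil n/g\rceil$. Let $S_j$ be the set of subset sums of group $j$, and put $S_0=\{T\}$. The leader has actions $0,\dots,g$. Set
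$$\xi_j=Wx_j\quad(1\le j\le g),\qquad \xi_0=\xi_1+\dots+\xi_g,\qquad \eta=\frac1{g+2}.$$

Follower 2 chooses a column $j\in\{0,\dots,g\}$ and always receives 0. Follower 1 chooses one of $3\cdot2^{\lceil n/g\rceil}$ rows. In column $j$, label the rows by elements of $S_j+\{-\eta,0,\eta\}$, using every element at least once. At a cell of column $j$ with label $r$, follower 1 receives
$$2r\xi_j-r^2=\xi_j^2-(\xi_j-r)^2 .$$
The leader receives 1 if $r\in S_j$, and 0 otherwise.

The pure equilibria are the cells, in any column $j$, whose label is nearest to $\xi_j$. In particular, $f^{\rm pure}$ takes only the values 0 and 1.

If $T=\sum_{j\ge1}s_j$ with $s_j\in S_j$, the leader can choose $\xi_j=s_j$ for all $j\ge1$. This gives $f^{\rm pure}(x)=1$.

Conversely, suppose $f^{\rm pure}(x)=1$. In every column $j$, a nearest label $r_j$ belongs to $S_j$. Since $r_j\pm\eta$ are also labels, $|\xi_j-r_j|\le\eta/2$. Therefore
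$$\Big|T-\sum_{j\ge1}r_j\Big|\le(g+1)\eta/2<1,$$
and by integrality the instance is solvable.

For $g=\lceil2n/\log_2n\rceil$ there are at most $6\sqrt n$ rows. Then $m\log m=O(n)$ and $L=\mathrm{poly}(n)$, which proves the first lower bound.

For constant $g$ we have $\ell=g+1$ and $L\le2^{n/g}\mathrm{poly}(n)$. Taking $g$ large proves the second. ∎

## 3. From formulas to games

A formula is *non-strict* if it is built from atoms $p\ge0$ using only $\wedge$ and $\vee$.

**Proposition 3.** Fix $k\ge2$. Let $\chi(x,y)$ be a non-strict formula in $x\in\mathbb R^\ell$ and $y\in\mathbb R^m$. If $k=2$, assume that it is $y$-linear. One can construct in polynomial time a common-payoff game with $k$ followers, $\ell$ leader actions and leader payoffs in $\{0,1\}$ such that, for every $x\in\Delta_\ell$,
$$f(x)=\begin{cases}0&\text{if }\chi(x,y)\text{ holds for some }y\in[0,1]^m,\\ 1&\text{otherwise.}\end{cases}$$

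The construction checks constraints through profitable deviations and supplies a fallback equilibrium. This idea comes from hardness proofs for Nash equilibria with prescribed properties [12, 7, 4].

**Proof.**

*Step 1: a system of constraints.* We use variables $z_1,\dots,z_s\in[0,1]$, some of which are declared Boolean. They include the $y_j$ and a variable constrained to equal 1.

Compute each monomial of $\chi$ one factor at a time. Start from one of its $y$-factors, or from the variable equal to 1 if it has none. This uses new variables and equations of the forms
$$z_a=x_iz_{a'}\qquad\text{and}\qquad z_a=z_{a'}z_{a''}.$$
The second form is not needed if $\chi$ is $y$-linear. All partial products lie in $[0,1]$. Each polynomial $p$ of $\chi$ is now a linear form $\hat p(z)$. Let $c_p$ be the sum of the absolute values of its coefficients.

For every subformula $g$, add a Boolean variable $z_g$ and impose:

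- $\hat p(z)\ge-c_p(1-z_g)$, if $g$ is the atom $p\ge0$;
- $z_g\le z_{g'}$ and $z_g\le z_{g''}$, if $g=g'\wedge g''$;
- $z_g\le z_{g'}+z_{g''}$, if $g=g'\vee g''$.

Finally, impose $z_\chi\ge1$.

In any solution, $z_g=1$ implies that $g$ is true, by induction on $g$. Conversely, a satisfying $y$ extends to a solution by using the actual products and truth values. So, for each $x\in\Delta_\ell$, the system is solvable exactly when some $y\in[0,1]^m$ satisfies $\chi(x,y)$.

Write each equation as two inequalities. Every constraint then has the form $q(x,z,z)\le0$, where $q(x,z,z')$ is affine in each of its three arguments separately. In the $y$-linear case, $q$ does not depend on $z'$.

*Step 2: the game.* Every follower has the *core actions* $C=\{1,\dots,s\}\times\{0,1\}$. For a distribution $\pi$ on $C$, put $z(\pi)_a=s\,\pi(a,1)$.

A follower's other actions are *tests*. A test is a function of $x$ and of the other followers' distributions $\pi_p$ on $C$, affine in each argument separately. It therefore equals the expectation of its values at pure actions. The tests are as follows.

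1. Every follower has the zero test.
2. For each $a$, follower 1 has the two tests $\pm\big(\pi_2(a,0)+\pi_2(a,1)-1/s\big)$. Follower 2 has the same tests with $\pi_1$ in place of $\pi_2$.
3. If $k=2$, follower 2 has the test $q(x,z(\pi_1))$ for every constraint $q$.
4. If $k\ge3$, follower 3 has the test $q(x,z(\pi_1),z(\pi_2))$ for every constraint $q$, and the tests $\pm\big(z(\pi_1)_a-z(\pi_2)_a\big)$ for every $a$.

Scale the tests by a positive constant so that their values at pure actions lie in $[-1,1]$.

A *conflict* occurs when followers 1 and 2 play $(a,0)$ and $(a,1)$, in either order, for a Boolean variable $z_a$. At a pure profile in which $h$ followers play tests, the common payoff is
$$\begin{cases}-1&\text{if }h=0\text{ and there is a conflict},\\ 0&\text{if }h=0\text{ and there is no conflict},\\ \text{the value of the test played}&\text{if }h=1,\\ h&\text{if }h\ge2.\end{cases}$$
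The leader receives 1 if follower 1 plays a test, and 0 otherwise. Since $k$ is fixed, the game has polynomial size.

*Step 3: an equilibrium uses only core actions or only tests.* Fix a follower and pure actions of the others, $h$ of which are tests.

- If $h=0$, the zero test pays 0 and every core action pays at most 0.
- If $h\ge1$, the zero test pays $h+1$ and every core action pays at most $h$.

Suppose that in an equilibrium some follower $p$ plays a test with positive probability. For every other follower, the zero test is then strictly better than every core action, so all of them play only tests. The same argument now applies to $p$.

The leader therefore receives 0 in an all-core equilibrium and 1 in every other equilibrium.

*Step 4: all-core equilibria correspond to solutions.* At an all-core profile the common payoff is at most 0, and the zero test pays 0. Such a profile is therefore an equilibrium if and only if conflicts have probability zero and every test has value at most 0.

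Given a solution $z$, let every follower play $(a,1)$ with probability $z_a/s$ and $(a,0)$ with probability $(1-z_a)/s$. There are no conflicts and no positive tests, so this is an equilibrium.

Conversely, take an all-core equilibrium and put $z=z(\pi_1)$. The tests in item 2 give
$$\pi_p(a,0)+\pi_p(a,1)=1/s\qquad(p=1,2),$$
so $z\in[0,1]^s$. If $z_a$ is a Boolean variable, choose $b$ with $\pi_2(a,b)>0$. Absence of conflicts forces $\pi_1(a,1-b)=0$, so $z_a\in\{0,1\}$. The tests in item 3 or item 4 show that $z$ satisfies every constraint.

An equilibrium always exists, so the formula for $f$ follows. ∎

Here is an unconditional consequence. It shows why guessing a rational commitment does not give a $\Sigma_2^p$ algorithm, even for approximation.

**Corollary 4.** There are two-follower games of size $\mathrm{poly}(n)$ with $\mathrm{val}=1$ in which every rational $x$ with $f(x)>0$ has a denominator larger than $2^{2^n}$.

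**Proof.** Take $\ell=n+1$ and write $x_0$ for the constant $1/2$. Apply Proposition 3 to $\bigvee_{i=1}^n(x_i\le0\vee x_i\ge x_{i-1}^2)$. Then $f(x)>0$ exactly when $0<x_i<x_{i-1}^2$ for all $i\le n$. Such commitments exist, and they satisfy $0<x_n<2^{-2^n}$. ∎

## 4. A compact normal form that preserves linearity

**Proposition 5.** From a sentence $\Phi$ of the form (1), one can construct in polynomial time a non-strict formula $\chi(x,y)$ such that
$$\Phi\iff\exists x\in\Delta_\ell\ \forall y\in[0,1]^{m'}\ \neg\chi(x,y).$$
If $\psi$ is $y$-linear, so is $\chi$.

Bounded normal forms at the second level of the real hierarchy were developed in [8, 14, 16]. We need one that preserves linearity. The proof uses a union of relaxations at widely separated scales, an idea from Gabrielov and Vorobjov's compact approximation of definable sets [11].

We use two standard facts.

**(F1) Quantifier elimination** [3, Theorem 14.16]. There is an absolute integer constant $c$ with the following property. Every prenex formula of length $\lambda\ge2$ with at most two quantifier blocks is equivalent to a quantifier-free formula in integer polynomials whose total degrees and coefficient bit lengths are at most $2^{\lambda^c}$.

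**(F2) Generic continuity** [10, Chapters 3–4]. Let $\gamma$ be a semialgebraic function on a nonempty closed semialgebraic set $Z$. There is a closed semialgebraic $Z'\subseteq Z$ with $\dim Z'<\dim Z$ such that $\gamma|_{Z\setminus Z'}$ is continuous. Here $\dim\emptyset=-1$. (Partition $Z$ into cells on which $\gamma$ is continuous, and take the closure of the union of their frontiers.)

Put $t_0=1/2$. Call $(t_1,\dots,t_r)$ *$E$-separated* if $0<t_j\le t_{j-1}^E$ for all $1\le j\le r$.

**Lemma 6.** Let $\Theta(t_1,\dots,t_r)$ be a prenex formula with at most two quantifier blocks. One can compute in polynomial time an integer $N$, polynomially bounded in the length of $\Theta$, such that $\Theta$ has the same truth value at all $2^N$-separated tuples.

**Proof.** Let $D$ be the bound from (F1), and take the least $N$ with $E:=2^N>(r+2)D$. It suffices to show that every nonzero polynomial $q$ of the quantifier-free formula has constant sign on $E$-separated tuples.

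Let $t^\alpha$ be the monomial of $q$ for which $(\alpha_r,\dots,\alpha_1)$ is lexicographically least. For another monomial $t^\beta$ of $q$, let $j$ be the largest index with $\beta_j\ne\alpha_j$. Then $\beta_j>\alpha_j$, and
$$t^\beta/t^\alpha\le t_j\,t_{j-1}^{-D}\le t_{j-1}^{E-D}\le2^{D-E}.$$
The absolute values of the coefficients of $q$ sum to at most $(D+1)^r2^D\le2^{(r+1)D}$. Hence all other terms together have absolute value less than $t^\alpha$. So $q(t)$ has the sign of the nonzero integer coefficient of $t^\alpha$. ∎

**Proof of Proposition 5.**

*Step 1: preprocessing.* Compute the monomials of $\psi$ with additional $y$-variables, as in Step 1 of Proposition 3, and conjoin the defining equations to $\psi$. All degrees are now at most 2. Replace every variable by a difference of two nonnegative variables, and eliminate negations.

These operations preserve the truth of $\Phi$ and $y$-linearity. So we may assume that
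$$\Phi=\exists x\in\mathbb R_+^n\ \forall y\in\mathbb R_+^m\ \neg\psi(x,y),$$
where $\mathbb R_+=[0,\infty)$ and $\psi$ is built with $\wedge,\vee$ from atoms $p\ge0$ and $p>0$ of degree at most 2.

For $\delta>0$ and $\varepsilon\ge0$, obtain $\psi_{\delta,\varepsilon}$ by replacing each atom $p\ge0$ with $p\ge-\varepsilon$, and each atom $p>0$ with $p\ge\delta$. Define
$$B(\delta,\varepsilon)=\{x\in\mathbb R_+^n:\ \psi_{\delta,\varepsilon}(x,y)\text{ holds for some }y\in[0,1/\delta]^m\}.$$
This set grows when $\delta$ decreases or $\varepsilon$ increases.

Let $r=2n+3$. For a positive tuple $t=(\rho,\delta_0,\varepsilon_0,\dots,\delta_n,\varepsilon_n)$, let $\Theta(t)$ be the statement
$$[0,1/\rho)^n\ \not\subseteq\ \bigcup_{i=0}^nB(\delta_i,\varepsilon_i).$$
It is expressed by an $\exists\forall$ formula of polynomial length. Take $N$ from Lemma 6. Below, "separated" means $2^N$-separated. A separated tuple can be chosen one entry at a time, with each entry as small as we wish.

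*Step 2: if $\Phi$ is true, then $\Theta$ is true at some separated tuple.* Let $x^*$ witness $\Phi$, and fix $\delta>0$. The sets
$$\{y\in[0,1/\delta]^m:\psi_{\delta,\varepsilon}(x^*,y)\},\qquad\varepsilon>0,$$
are compact and nested. For fixed $y$ and sufficiently small $\varepsilon$, each atom $p\ge-\varepsilon$ has the same truth value as $p\ge0$. A point in all these sets would thus satisfy $\psi_{\delta,0}(x^*,y)$, and hence $\psi(x^*,y)$. There is no such point.

By compactness, $x^*\notin B(\delta,\varepsilon)$ for all sufficiently small $\varepsilon$. Now choose a separated tuple in order. Take $\rho$ so small that $x^*\in[0,1/\rho)^n$, and each $\varepsilon_i$ so small that $x^*\notin B(\delta_i,\varepsilon_i)$. Then $\Theta(t)$ holds.

*Step 3: if $\Phi$ is false, then $\Theta$ is false at some separated tuple.* Now every $x\in\mathbb R_+^n$ satisfies $\psi(x,y)$ for some $y\in\mathbb R^m_+$, and so lies in $B(\delta,0)$ for small $\delta$. The semialgebraic function
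$$\gamma(x)=\sup\{\delta\in(0,1]:x\in B(\delta,0)\}$$
is therefore positive everywhere. Taking interiors relative to $\mathbb R_+^n$, we have
$$2\delta<\gamma(x)\ \text{ and }\ \varepsilon>0\quad\Longrightarrow\quad x\in\operatorname{int}B(\delta,\varepsilon). \tag{2}$$
Indeed, take $y$ witnessing $x\in B(2\delta,0)$. By continuity of the polynomials, the same $y$ witnesses $x'\in B(\delta,\varepsilon)$ for all $x'$ near $x$.

Repeated use of (F2) gives closed sets
$$\mathbb R_+^n=Z_n\supseteq Z_{n-1}\supseteq\dots\supseteq Z_0\supseteq Z_{-1}=\emptyset$$
such that $\dim Z_i\le i$ and $\gamma$ restricted to $Z_i\setminus Z_{i-1}$ is continuous.

Choose $\rho$ as required for separation, and put $Q=[0,1/\rho]^n$. For $i=0,\dots,n$ we choose $\delta_i,\varepsilon_i$ so that
$$Q\cap Z_i\subseteq U_i:=\bigcup_{j\le i}\operatorname{int}B(\delta_j,\varepsilon_j).$$
The inclusion is trivial for $i=-1$. Suppose it holds for $i-1$. Then $X_i=(Q\cap Z_i)\setminus U_{i-1}$ is a compact subset of $Z_i\setminus Z_{i-1}$, so $\gamma$ has a positive lower bound on $X_i$.

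Choose $\delta_i$ small enough for separation and with $2\delta_i$ below that bound. Then choose any $\varepsilon_i>0$ small enough for separation. By (2), $X_i\subseteq\operatorname{int}B(\delta_i,\varepsilon_i)$, which completes the induction.

At $i=n$ we obtain $Q\subseteq U_n$, so $\Theta(t)$ is false.

Steps 2 and 3, together with Lemma 6, give
$$\Phi\iff\Theta(t)\qquad\text{for every separated }t. \tag{3}$$

*Step 4: the existential player supplies the scales.* Use existential variables
$$u=(w_1,\dots,w_n,\tau_1,\dots,\tau_{rN})\in\mathbb R_+^d,\qquad d=n+rN.$$
Put $\tau_0=1/2$, and let $(\rho,\delta_0,\varepsilon_0,\dots,\delta_n,\varepsilon_n)$ stand for $(\tau_N,\tau_{2N},\dots,\tau_{rN})$.

Obtain $\tilde\psi_i(u,y)$ from $\psi_{\delta_i,\varepsilon_i}(w/\rho,\,y/\delta_i)$ by multiplying both sides of every atom by $\rho^2\delta_i^2$. Since $\psi$ has degree at most 2, the resulting atoms are polynomial inequalities. Set
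$$\chi(u,y)=\bigvee_{h=1}^{rN}\big(\tau_h\le0\ \vee\ \tau_h\ge\tau_{h-1}^2\big)\ \vee\ \bigvee_{j=1}^n(w_j\ge1)\ \vee\ \bigvee_{i=0}^n\tilde\psi_i(u,y).$$
This formula is non-strict and has polynomial length. It is $y$-linear if $\psi$ is.

Call $u\in\mathbb R_+^d$ *good* if no $y\in[0,1]^m$ satisfies $\chi(u,y)$. This holds exactly when

- $0<\tau_h<\tau_{h-1}^2$ for every $h$, and
- $w/\rho$ lies in $[0,1/\rho)^n$ and in none of the sets $B(\delta_i,\varepsilon_i)$.

The first condition is satisfiable, and it makes $(\tau_N,\dots,\tau_{rN})$ separated. By (3), a good $u$ exists if and only if $\Phi$ is true. Every good $u$ lies in $[0,1]^d$.

Finally, take $\ell=d+1$ and substitute $u_j=d\,x_j$ for $j\le d$. The image of $\Delta_\ell$ lies in $\mathbb R_+^d$ and contains $[0,1]^d$. This proves the proposition. ∎

## 5. Mixed followers: proof of Theorem 2

### Hardness

For (a) and (b), apply Proposition 5 and then Proposition 3. If the sentence is true, some commitment has $f(x)=1$. Otherwise $f$ is identically 0.

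For (c), we encode an assignment in a single probability. A single leader variable is also used in [18], to prove NP-hardness of bilevel linear programming. Deciding
$$\exists a\in\{0,1\}^n\ \forall b\in\{0,1\}^n\ \neg\varphi(a,b)$$
for a 3-CNF formula $\varphi$ is $\Sigma_2^p$-complete [17]. With $y=(a,b)$, let $\chi(x,y)$ be the conjunction of:

- $y_j\le0\vee y_j\ge1$, for every $j$;
- the formula $\varphi$, with literals written as $y_j\ge1$ or $y_j\le0$;
- $0\le2^nx_1-\sum_{i=1}^n2^{i-1}a_i\le1$.

This formula is non-strict and $y$-linear.

If $a^*$ witnesses the sentence, take $x_1=2^{-n}\big(\tfrac12+\sum_i2^{i-1}a_i^*\big)$. The first and third conditions force $a=a^*$, so no $y$ satisfies $\chi$. If the sentence is false, every $x_1\in[0,1]$ satisfies the third condition for some Boolean $a$, and some $b$ then satisfies $\varphi(a,b)$. Proposition 3 gives gap-hardness for every $\ell\ge2$.

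### Membership in (a)

For each $x$, the set of equilibria is nonempty and compact. Hence $\mathrm{val}>K$ if and only if there is $x\in\Delta_\ell$ such that every followers' profile either is not an equilibrium or pays the leader more than $K$. This is a sentence of the form (1), of polynomial length.

### Membership in (b)

Let $A(x)$, $B(x)$ and $V(x)$ be the payoff matrices of follower 1, follower 2 and the leader. Their entries are linear in $x$. Probability vectors $y,z$ form an equilibrium exactly when, for all rows $i,i'$ and columns $j,j'$,
$$\big(y_i=0\ \vee\ (Az)_i\ge(Az)_{i'}\big)\quad\text{and}\quad\big(z_j=0\ \vee\ (y^{\mathsf T}B)_j\ge(y^{\mathsf T}B)_{j'}\big). \tag{4}$$
These atoms are linear in $(y,z)$. The leader's payoff $y^{\mathsf T}Vz$ is not, so we linearize it with multipliers.

Let $g_1(x),\dots,g_R(x)$ list the unit vectors in follower 1's strategy space and all differences of two columns of $B(x)$. Introduce real variables $\lambda,\mu_1,\dots,\mu_R$ and the conditions
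$$V(x)z=\lambda\mathbf 1+\sum_r\mu_rg_r(x),\qquad \bigwedge_r\big(\mu_r=0\ \vee\ g_r(x)^{\mathsf T}y=0\big),\qquad\lambda\le K. \tag{5}$$
Put $v=(y,z,\lambda,\mu)$. Let $\psi(x,v)$ say that $y,z$ are probability vectors and that (4) and (5) hold. This formula is linear in $v$. We claim that, for $x\in\Delta_\ell$,
$$f(x)\le K\iff\exists v\ \psi(x,v). \tag{6}$$

If $\psi$ holds, then $(y,z)$ is an equilibrium. Multiplying the equation in (5) by $y^{\mathsf T}$ gives $y^{\mathsf T}Vz=\lambda\le K$.

Conversely, take an equilibrium $(y,z)$ with $y^{\mathsf T}Vz\le K$, and keep $z$ fixed. The set of $y'$ for which $(y',z)$ is an equilibrium is a polytope. It is defined by $\mathbf 1^{\mathsf T}y'=1$ and by constraints of the forms $g_r^{\mathsf T}y'\ge0$ and $g_r^{\mathsf T}y'=0$.

Replace $y$ by a vertex of this polytope that minimizes the leader's payoff. At a vertex, $\mathbf 1$ and the vectors $g_r$ with $g_r^{\mathsf T}y=0$ span the whole space. Express $Vz$ in terms of them, and set the other $\mu_r$ to zero. Then $\lambda=y^{\mathsf T}Vz\le K$, so (5) holds. This proves (6).

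Thus $\mathrm{val}>K$ is equivalent to $\exists x\in\Delta_\ell\,\forall v\,\neg\psi(x,v)$, and the problem lies in $\exists\forall_{\rm lin}\mathbb R$.

### Membership in (c)

We use two more standard facts.

**(F3)** For a real matrix $W$, the signs of its minors determine the set of sign vectors $\operatorname{sign}(Ww)$, where $w$ ranges over all real vectors. This is the fact that the chirotope of an oriented matroid determines its covectors [5, Chapter 3].

**(F4)** Let a nonempty subset of $\mathbb R^e$ be defined by a finite conjunction of strict polynomial inequalities, of degree at most $d$ (with $d\ge2$) and with integer coefficients of bit length at most $\tau$. Then it contains a rational point whose coordinates have bit length $\tau d^{O(e)}$ [2, Theorem 4.1.2]. The bound does not depend on the number of inequalities.

Let $G=\{x\in\Delta_\ell:f(x)>K\}$. Its complement in $\Delta_\ell$ is the projection of the compact set of triples $(x,y,z)$ in which $(y,z)$ is an equilibrium paying the leader at most $K$. So $G$ is open in $\Delta_\ell$. Use $x_1,\dots,x_{\ell-1}$ as coordinates.

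The atoms of the formula $\psi$ in (6) are sign conditions on affine forms in $v$. Clear denominators. Let $W(x)$ have as rows the coefficient vectors of these forms, with the constant term last, together with the row $(0,\dots,0,1)$.

The sign vectors of the affine forms correspond to the vectors $\operatorname{sign}(W(x)w)$ that are positive in this extra row. By (F3) and (6), membership of $x\in\Delta_\ell$ in $G$ depends only on the signs of the minors of $W(x)$. Each minor is a polynomial in $x$ whose degree and coefficient bit length are polynomial in the input length.

Suppose $G\ne\emptyset$. Since $G$ is open, it contains an interior point of the simplex at which only the identically zero minors vanish. The signs of the other minors at this point, together with the inequalities $x_i>0$ for $1\le i\le\ell$, define a nonempty subset of $G$ by strict inequalities. As $\ell$ is fixed, (F4) shows that $G$ contains a rational point of polynomial bit length.

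For rational $x$, satisfiability of $\psi(x,\cdot)$ is in NP: guess a set of atoms whose truth makes $\psi$ true, and solve a linear program. So we can guess $x$ and verify $x\in G$ in coNP. The problem is therefore in $\Sigma_2^p$. This completes the proof of Theorem 2. ∎

**Remark.** Parts (a) and (b) also hold for the question whether some commitment has $f(x)\ge K$. Hardness is unchanged because the value 1 is attained. For membership, use "at least $K$" in (a) and $\lambda<K$ in (5).
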